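\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Pb}[Tm]{Problem}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fB}{{\mathfrak B}}
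\newcommand{\fM}{{\mathfrak M}}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Invariant maximal semidefinite subspaces with no bound on the
number of negative squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of functions whose Pick matrices have boundedly many negative
eigenvalues rests on Pontryagin's theorem on invariant maximal semidefinite
subspaces. Whether that theorem holds with infinitely many negative squares
is an old problem, posed for commuting families by Phillips. The answer is
shown to be affirmative up to multiplicity. Every commuting family of bounded
operators on a separable Krein space, closed under the indefinite adjoint,
has an invariant maximal nonnegative subspace once it is repeated countably
many times, and every invariant dual pair then extends to a maximal one. No
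compactness, spectral or growth condition is imposed. For operators with
compact corners no repetition is needed, which gives a common extension of
the theorems of Krein and Naimark. Applications are made to unitary
colligations and selfadjoint quadratic pencils. The sets with the Hindmarsh
property are also determined.
\end{abstract}

\noindent{\bf Key Words}: Krein space, negative squares, invariant subspace,
dual pair, Pick matrices.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification}: 47B50, 46C20, 47A15,
47A56, 30E05.

\section{Introduction and main results}

The {\em Pick matrices} of a function $S$ defined on a subset of the open
unit disk $\D$ are the Hermitian matrices
\begin{equation}\label{pick}
P_n(S;z_1,\ldots,z_n)=
\left[\frac{1-S(z_i)S(z_j)^*}{1-z_iz_j^*}\right]_{i,j=1}^n .
\end{equation}
Bolotnikov, Kheifets and Rodman \cite{BKR} described the functions, defined
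off a discrete set, for which the number of negative eigenvalues of
(\ref{pick}) stays bounded. Apart from finitely many jumps, they are
quotients of a Schur function by a finite Blaschke product. The meromorphic
case, on which that description depends, is the factorization theorem of
Krein and Langer \cite{KL}. It is in turn a consequence of Pontryagin's
invariant subspace theorem. Our subject is what remains of the latter when
the number of negative squares is infinite.

A {\em Krein space} is a complex Hilbert space $\cK=\cK_+\oplus\cK_-$ with
the additional inner product
$$
[f,g]=\langle Jf,g\rangle,\qquad J=P_+-P_-,
$$
where $P_\pm$ are the orthogonal projections onto $\cK_\pm$. The adjoint of
an operator $A$ for this product is $A^\#=JA^*J$. We call $A$
{\em $J$-selfadjoint} if $A^\#=A$, and {\em $J$-unitary} if $A^\#=A^{-1}$.
A family of operators is {\em symmetric} if it contains $A^\#$ together with
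$A$. A subspace is {\em nonnegative} ({\em nonpositive}) if $[f,f]\ge0$
($[f,f]\le 0$) on it. The word {\em maximal} always refers to all
nonnegative (nonpositive) subspaces, and not only to the invariant ones.

The link with (\ref{pick}) is as follows. A {\em unitary colligation} with
{\em main operator} $T$ is a bounded bijection
\begin{equation}\label{coll}
\begin{bmatrix}T&F\\ G&H\end{bmatrix}:\ \cK\oplus\cU\to\cK\oplus\cY
\end{equation}
that preserves the indefinite products, where $\cU$ and $\cY$ are Hilbert
spaces. Its transfer function $S(z)=H+zG(I-zT)^{-1}F$ satisfies
$$
\frac{I-S(z)S(w)^*}{1-zw^*}=G(I-zT)^{-1}J(I-w^*T^*)^{-1}G^* .
$$
Pick matrices are thus Gram matrices in $\cK$. When $\dim\cK_-<\infty$, the
Krein--Langer factorization is obtained by splitting a minimal colligation
along a maximal semidefinite subspace invariant under $T$; see \cite{ADRS}.
The two classical existence theorems for such subspaces are the following.

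\begin{Tm}\label{T:old}
A commuting symmetric family $\cA$ has an invariant maximal nonnegative
subspace in each of the following cases:
\begin{enumerate}
\item $\dim\cK_-<\infty$ {\rm (Pontryagin \cite{Po} for one operator,
Naimark \cite{N} for families)}.
\item $\cA=\{A,A^\#\}$, where $A$ is $J$-selfadjoint or $J$-unitary and its
corner $P_+AP_-$ is compact {\rm (Langer \cite{L62}, Krein \cite{K})}.
\end{enumerate}
\end{Tm}

A {\em dual pair} $(\cL_+,\cL_-)$ consists of a nonnegative and a
nonpositive subspace with $[\cL_+,\cL_-]=0$. It is {\em maximal} if both
subspaces are. The following problem goes back to Phillips \cite{Ph}.

\begin{Pb}\label{Pb:Ph}
Does every dual pair invariant under a commuting symmetric family extend to
an invariant maximal dual pair? In particular, does every such family have
an invariant maximal nonnegative subspace?
\end{Pb}

Besides Theorem \ref{T:old}, positive results are known for bounded
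commutative groups \cite{Ph}, for definitizable operators \cite{L71}, and
for commutative groups containing an element with suitably separated
spectrum \cite{He}. There are versions for unbounded dissipative operators
under relative compactness assumptions \cite{Sh}. Surveys may be found in
\cite{AI} and \cite{KST}. All results known to us assume some compactness,
or restrict the spectrum or the growth of the operators. Without such
assumptions the problem is, to our knowledge, open even for one
$J$-selfadjoint operator.

We remove these assumptions at the price of multiplicity. The space
$\cK\otimes\ell^2$, with $J\otimes I$ in place of $J$, is the orthogonal sum
of countably many copies of $\cK$, all taken with the same sign. We write
$\cA\otimes I=\{A\otimes I:A\in\cA\}$.

\begin{Tm}\label{T:main}
Let $\cA$ be a commuting symmetric family of bounded operators on a
separable Krein space $\cK$. Then $\cA\otimes I$ has an invariant maximal
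nonnegative subspace in $\cK\otimes\ell^2$. Moreover, for every
$\cA$-invariant dual pair $(\cL_+,\cL_-)$, the pair
$(\cL_+\otimes\ell^2,\cL_-\otimes\ell^2)$ extends to a maximal dual pair
invariant under $\cA\otimes I$.
\end{Tm}

In particular, $\cA$ itself has an invariant maximal nonnegative subspace
whenever $(\cA,J)$ is unitarily equivalent to $(\cA\otimes I,J\otimes I)$.
This is the case when the von Neumann algebra generated by $\cA$ and $J$ has
properly infinite commutant. The theorem also applies to the resolvents of
an unbounded $J$-selfadjoint operator with nonempty resolvent set.

Under Krein's hypothesis the multiplicity is not needed.

\begin{Tm}\label{T:comp}
Let $\cA$ be a commuting symmetric family of bounded operators on a Krein
space $\cK$, and let $P_+AP_-$ be compact for every $A\in\cA$. Then every
$\cA$-invariant dual pair extends to an $\cA$-invariant maximal dual pair in
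$\cK$.
\end{Tm}

Theorem \ref{T:comp} contains both parts of Theorem \ref{T:old}. The proof
of Theorem \ref{T:main} uses an invariant mean, but amenability cannot
replace commutativity in either theorem.

\begin{Ex}
{\rm On $\C^2$ with $[f,g]=f_1g_2^*+f_2g_1^*$, the matrices
$\left[\begin{smallmatrix}2&0\\0&1/2\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ generate a
solvable group of $J$-unitary operators that spans all $2\times2$ matrices.
Its invariant subspaces in $\C^2\otimes\ell^2$ have the form
$\C^2\otimes\cE$, and no nonzero subspace of this form is semidefinite.}
\end{Ex}

Two consequences of Theorem \ref{T:main} concern single operators. The first
returns to (\ref{coll}), now with no restriction on the Pick matrices of the
transfer function.

\begin{Cy}\label{C:coll}
Let $T$ be the main operator of a unitary colligation $(\ref{coll})$ with
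separable spaces. Then $T\otimes I$ has an invariant maximal nonnegative
subspace.
\end{Cy}

The operators $T$ that occur here are exactly the bicontractions on $\cK$;
see \cite{DR}. The second consequence concerns the quadratic equation of
damped oscillations. Krein and Langer \cite{KL2} solved it, in the original
space, for compact $C\ge0$; see \cite{R} for the surrounding theory.

\begin{Cy}\label{C:pencil}
Let $B$ and $C$ be bounded selfadjoint operators on a separable Hilbert
space $\cH$. Then there is a bounded operator $Z$ on $\cH\otimes\ell^2$ such
that
$$
Z^2+(B\otimes I)Z+C\otimes I=0 .
$$
Hence $(\lambda^2I+\lambda B+C)\otimes I$ is a product of two monic linear
pencils. If $C\ge0$, one can take $Z^*Z\le C\otimes I$.
\end{Cy}

Our main results are Theorems \ref{T:main} and \ref{T:comp}. They do not
settle Problem \ref{Pb:Ph} in multiplicity one for noncompact corners.

The main step toward Theorem \ref{T:main} is taken in Section 2, and the
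proof is completed in Section 3. Theorem \ref{T:comp} is proved in Section 4
and the corollaries in Section 5. Section 6, which is independent of the
rest, answers the question on Hindmarsh sets raised in \cite{BKR}. Section 7
states what remains open.

Operators are bounded and subspaces are closed. Norms, and the symbols $^*$,
$\oplus$, $\ominus$, refer to the Hilbert space structure, and
$\cL^{[\perp]}=\{g:[g,\cL]=0\}$.

\section{Theorem \ref{T:main}: the main step}

We begin with standard facts; see \cite{AI}. A nonnegative subspace $\cL$ is
the graph of a contraction from the closed subspace $P_+\cL$ into $\cK_-$.
It is maximal if and only if $P_+\cL=\cK_+$, and then $\cL^{[\perp]}$ is
maximal nonpositive. Thus the maximal nonnegative subspaces are
$$
\cL_K=\{x+Kx:\ x\in\cK_+\},\qquad K\in\fB,
$$
where $\fB$ is the set of contractions from $\cK_+$ to $\cK_-$. We give
$\fB$ the weak operator topology, in which it is compact. A $J$-unitary $U$
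acts on $\fB$ by the rule $\cL_{U\cdot K}=U\cL_K$. This action is in general
neither affine nor continuous. If $\cL$ is invariant under a symmetric
family, then so is $\cL^{[\perp]}$.

It suffices to consider groups. Indeed, the norm closed unital algebra
generated by $\cA$ is commutative and symmetric. Its $J$-unitary elements
form a commutative group $\cG$, which contains $e^{itA}$, $t\in\R$, for
every $J$-selfadjoint $A$ in the algebra. So $\cG$ spans a dense subspace of
the algebra, and has the same invariant subspaces as $\cA$, both in $\cK$
and in $\cK\otimes\ell^2$. In this section we prove the following.

\begin{Pn}\label{P:key}
Let $\cG$ be a commutative group of $J$-unitary operators on a Krein space
$\cK$, and let $0\ne x_0\in\cK_+$. Then there are $f_1,f_2,\ldots\in\cK$
with $\sum\|f_n\|^2<\infty$ and $\langle f_1,x_0\rangle\neq0$ such that
\begin{equation}\label{key}
\sum_{n}[Cf_n,Cf_n]\ge0\qquad\mbox{for every } C\in{\rm span}\,\cG .
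\end{equation}
\end{Pn}

Condition (\ref{key}) is linear in the trace class operator
$\sum\langle\cdot,f_n\rangle f_n$. To find this operator by separation, we
must place the operators $-C^*JC$ in a weak$^*$ closed cone that is not too
large. Limits of bounded forms may be unbounded, so we allow forms to take
infinite values.

By a {\em form} we mean a function $q:\cK\to(-\infty,+\infty]$ such that
$q(f)\ge-c\|f\|^2$ for some constant $c$, and
$$
q(\lambda f)=|\lambda|^2q(f),\qquad q(f+g)+q(f-g)=2q(f)+2q(g),
$$
with the convention $0\cdot\infty=0$. It is {\em invariant} if $q(Uf)=q(f)$
for all $U\in\cG$. Let $\cF$ be the convex cone of invariant forms that are
lower semicontinuous in norm. Part 2 of the next lemma is the familiar
passage to the regular part of a form \cite{Si}.

\begin{La}\label{L:forms}
\begin{enumerate}
\item Let $q\in\cF$ and $m\ge0$ be such that $q(y)\ge m\|y\|^2$ on $\cK_-$.
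Then for every $x\in\cK_+$ the function $\psi(y)=q(x+y)-m\|y\|^2$ is convex
and lower semicontinuous on $\cK_-$.
\item If $q$ is an invariant form, then its largest lower semicontinuous
minorant $\bar q$ belongs to $\cF$.
\end{enumerate}
\end{La}
{\bf Proof:} For $y,d\in\cK_-$ the parallelogram law gives
$$
\psi(y+d)+\psi(y-d)=2\psi(y)+2\bigl(q(d)-m\|d\|^2\bigr)\ge2\psi(y).
$$
A lower semicontinuous midpoint convex function is convex, which proves
part 1.

In part 2, $\bar q(f)$ is the least value of $\liminf q(f_n)$ over all
sequences $f_n\to f$. The lower bound, homogeneity and invariance pass to
$\bar q$. Take $f_n\to f$ and $g_n\to g$ with $q(f_n)\to\bar q(f)$ and
$q(g_n)\to\bar q(g)$. We obtain
$\bar q(f+g)+\bar q(f-g)\le2\bar q(f)+2\bar q(g)$. Replacing $f,g$ by
$f+g,f-g$ gives the reverse inequality. \qed

By compactness and Zorn's lemma, there is a set $\fM$ that is {\em minimal}
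among the nonempty closed convex $\cG$-invariant subsets of $\fB$. (This does
not require continuity of the action.) We fix $\fM$ and put, for $m>0$,
\begin{align*}
\cN&=\{q\in\cF:\ q\le0\mbox{ on }\cL_K\mbox{ for every }K\in\fM\},\\
\cN_m&=\{q\in\cN:\ q(y)\ge m\|y\|^2\mbox{ for every }y\in\cK_-\}.
\end{align*}
For example, the form $-[f,f]$ belongs to $\cN_1$.

\begin{La}\label{L:min}
Let $q\in\cF$ be nonnegative on $\cK_-$. If $q\le0$ on $\cL_K$ for one
$K\in\fM$, then $q\in\cN$.
\end{La}
{\bf Proof:} By Lemma \ref{L:forms} with $m=0$, each set
$\{y\in\cK_-:q(x+y)\le0\}$ is convex and closed, hence weakly closed. So the
nonempty set $\{K\in\fM:q\le0\mbox{ on }\cL_K\}$ is convex and closed. It is
$\cG$-invariant because $q$ is. By minimality it equals $\fM$. \qed

\begin{Dn}
A form $r\in\cF$ is {\em admissible} if for every $m>0$ there is
$\beta_0(m)>0$ such that $q+\beta r\in\cN$ whenever $q\in\cN_m$ and
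$0<\beta\le\beta_0(m)$.
\end{Dn}

\begin{La}\label{L:base}
For every $C\in{\rm span}\,\cG$ the form $r(f)=-[Cf,Cf]$ is admissible.
\end{La}
{\bf Proof:} The form $r$ is continuous. It is invariant because $C$ commutes
with $\cG$. Write $C=\sum_{j=1}^Nc_jU_j$ with $U_j\in\cG$. We may assume
$C\neq0$, and we put $\Gamma=N\sum_j|c_j|^2\|U_j\|^2$, so that
$\|C\|^2\le\Gamma$. We show that $\beta_0(m)=m/\Gamma$ works. Let
$q\in\cN_m$ and $0<\beta\le m/\Gamma$.

Since $\cG$ is commutative, there is a translation invariant mean $\E$ on the
bounded functions of $V\in\cG$. Take any $K\in\fM$ and define $K'$ by
$$
\langle K'x,y\rangle=\E\,\langle(V\cdot K)x,y\rangle .
$$
Then $K'$ lies in the closed convex hull of the orbit of $K$, so $K'\in\fM$.
Fix $x\in\cK_+$ and put
$$
f_V=x+(V\cdot K)x,\qquad f=x+K'x,\qquad d_V=f_V-f,\qquad v=\E\|d_V\|^2 .
$$
Thus $f_V\in V\cL_K$, and $\E\langle d_V,g\rangle=0$ for every $g\in\cK$.

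The function $\psi$ of Lemma \ref{L:forms} satisfies
$\psi((V\cdot K)x)\le-m\|(V\cdot K)x\|^2$, because $q\in\cN$. Hence every
continuous real affine minorant $\ell$ of $\psi$ satisfies
$$
\ell(K'x)=\E\,\ell((V\cdot K)x)\le-m\,\E\|(V\cdot K)x\|^2
=-m\|K'x\|^2-mv .
$$
As $\psi$ is convex and lower semicontinuous, it is the supremum of these
minorants. Therefore
\begin{equation}\label{gain}
q(f)\le-mv .
\end{equation}

On the other hand, $U_jf_{U_j^{-1}V}\in V\cL_K$ for each $j$. So the
nonnegative subspace $V\cL_K$ contains the vector
$$
\sum_jc_jU_jf_{U_j^{-1}V}=Cf+h_V,\qquad\mbox{where}\quad
h_V=\sum_jc_jU_jd_{U_j^{-1}V}.
$$
By invariance of the mean, $\E[h_V,Cf]=0$. By invariance and the
Cauchy--Schwarz inequality, $\E\|h_V\|^2\le\Gamma v$. Thus
\begin{equation}\label{loss}
0\le\E[Cf+h_V,Cf+h_V]\le[Cf,Cf]+\Gamma v .
\end{equation}
From (\ref{gain}) and (\ref{loss}) we get
$q(f)+\beta r(f)\le(\beta\Gamma-m)v\le0$. Since $x$ was arbitrary,
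$q+\beta r\le0$ on $\cL_{K'}$. This form is nonnegative on $\cK_-$, because
$\beta\|C\|^2\le m$. Lemma \ref{L:min} gives $q+\beta r\in\cN$. \qed

The number $\Gamma$ is not controlled when one passes to limits. The next
lemma shows that the step size can be made to depend on a lower bound for
$r$ alone.

\begin{La}\label{L:step}
Let $r$ be admissible, and let $r(f)\ge-c\|f\|^2$ with $c>0$. If
$q\in\cN_m$ and $0<\beta\le m/(2c)$, then $q+\beta r\in\cN_{m/2}$.
\end{La}
{\bf Proof:} Choose an integer $n$ with $\beta/n\le\beta_0(m/2)$. The forms
$q_j=q+(j\beta/n)r$, $0\le j\le n$, belong to $\cF$ and satisfy
$q_j(y)\ge\frac m2\|y\|^2$ on $\cK_-$. If $q_j\in\cN_{m/2}$ and $j<n$, then
admissibility gives $q_{j+1}\in\cN$, and so $q_{j+1}\in\cN_{m/2}$. The lemma
follows by induction. \qed

Let $\cC$ be the set of operators $B=B^*$ on $\cK$ for which there is an
admissible form $r$ with $\langle Bf,f\rangle\le r(f)$ for all $f\in\cK$.

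\begin{La}\label{L:cone}
The set $\cC$ is a weak$^*$ closed convex cone, and it does not contain the
operator $\langle\cdot,x_0\rangle x_0$.
\end{La}
{\bf Proof:} Nonnegative multiples of admissible forms are admissible. Let
$r_1,r_2$ be admissible and bounded below by $-c\|f\|^2$. Two applications
of Lemma \ref{L:step} give $q+\beta r_1+\beta r_2\in\cN$ for $q\in\cN_m$ and
$\beta\le m/(4c)$. So $r_1+r_2$ is admissible, and $\cC$ is a convex cone.

By the Krein--\v Smulian theorem, a convex subset of a dual Banach space is
weak$^*$ closed if its intersections with closed balls are. Let therefore
$B_i\in\cC$ be a net with $\|B_i\|\le c$ that converges weak$^*$ to $B$, and
let $r_i$ be admissible majorants of $B_i$. Along an ultrafilter containing
the tails of the net, put $r_\infty(f)=\lim r_i(f)$. All the $r_i$ are
bounded below by $-c\|f\|^2$, so $r_\infty$ is an invariant form, and
$r_\infty(f)\ge\langle Bf,f\rangle$. By Lemma \ref{L:forms}, the form
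$r=\bar r_\infty$ belongs to $\cF$. Since $\langle Bf,f\rangle$ is
continuous in $f$,
$$
\langle Bf,f\rangle\le r(f)\le r_\infty(f).
$$
Let $q\in\cN_m$ and $0<\beta\le m/(2c)$. By Lemma \ref{L:step},
$q+\beta r_i\le0$ on $\cL_K$ for every $i$ and every $K\in\fM$. The same
then holds for $q+\beta r_\infty$, and hence for $q+\beta r$. Thus $r$ is
admissible and $B\in\cC$.

Finally, suppose that $r$ is admissible and
$r(f)\ge|\langle f,x_0\rangle|^2$. Lemma \ref{L:step} applies with
$q(f)=-[f,f]$ and with every $c>0$. So $\beta r(f)\le[f,f]$ for all
$\beta>0$ and all $f\in\cL_K$, $K\in\fM$. For $f=x_0+Kx_0$ this gives
$\beta\|x_0\|^4\le\|x_0\|^2$ for all $\beta>0$, which is false. \qed

\noindent{\bf Proof of Proposition \ref{P:key}:} By Lemma \ref{L:cone} and
the Hahn--Banach theorem, there is a selfadjoint trace class operator $\rho$
with $\langle\rho x_0,x_0\rangle>0$ and ${\rm tr}(\rho B)\le0$ for all
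$B\in\cC$. The zero form is admissible, so $\cC$ contains every $B\le0$.
Hence $\rho\ge0$, and we may write $\rho=\sum\langle\cdot,f_n\rangle f_n$
with $\sum\|f_n\|^2<\infty$ and $\langle f_1,x_0\rangle\ne0$. By Lemma
\ref{L:base}, $-C^*JC\in\cC$ for every $C\in{\rm span}\,\cG$. This gives
(\ref{key}). \qed

\section{Proof of Theorem \ref{T:main}}

We need a way of factoring out an invariant subspace that has already been
found. Reductions of this kind are standard in the theory of dual pairs (see
\cite{Ph}, \cite{AI}); we prove the version that we use.

Let $\cL$ be a $\cG$-invariant nonnegative subspace. It is the graph of a
contraction $K:\cX\to\cK_-$, where $\cX=P_+\cL$. Put $D=(I-KK^*)^{1/2}$. The
{\em reduction of $\cK$ by $\cL$} is the Krein space $\wh\cK$ with components
$$
\wh\cK_+=\cK_+\ominus\cX,\qquad\wh\cK_-=\overline{D\cK_-}.
$$
We denote the projections onto them by $\wh P_\pm$. The invariant subspace
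$\cM=\cL^{[\perp]}$ consists of the vectors $x+K^*y+y$ with $x\in\wh\cK_+$
and $y\in\cK_-$. The map
$$
\pi:\cM\to\wh\cK,\qquad\pi(x+K^*y+y)=x+Dy,
$$
is a contraction with dense range, and it preserves the indefinite product.

\begin{La}\label{L:red}
\begin{enumerate}
\item The formula $\wh U\pi g=\pi Ug$, $g\in\cM$, defines a representation
of $\cG$ by $J$-unitary operators on $\wh\cK$. If $P_-UP_+$ is compact, then
so is $\wh P_-\wh U\wh P_+$.
\item Every invariant nonnegative subspace $\wh\cL\subseteq\wh\cK$ has a
{\em lift}: an invariant nonnegative subspace $\cL'\supseteq\cL$ of $\cK$
such that $P_+\cL'=\cX\oplus\wh P_+\wh\cL$, and such that $[\cL',g]=0$
whenever $g\in\cM$ and $[\wh\cL,\pi g]=0$.
\end{enumerate}
\end{La}
{\bf Proof:} For $g\in\cM$ and a unit vector $x\in\wh\cK_+\subseteq\cM$,
$$
|\langle\pi Ug,x\rangle|=|[Ug,x]|=|[\pi g,\pi U^{-1}x]|
\le\|U^{-1}\|\,\|\pi g\|.
$$
Hence
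$$
\|\pi Ug\|^2=2\|\wh P_+\pi Ug\|^2-[g,g]
\le\bigl(2\|U^{-1}\|^2+1\bigr)\|\pi g\|^2 .
$$
So $\wh U$ is well defined and bounded. The map $U\mapsto\wh U$ is
multiplicative, and each $\wh U$ preserves the indefinite product. For
$x\in\wh\cK_+$ we have $\wh P_-\wh Ux=DP_-Ux$. This proves part 1.

For part 2, let $\cL'$ be the set of all $f\in\cK$ for which there is
$\wh f\in\wh\cL$ with
\begin{equation}\label{lift}
[f,g]=[\wh f,\pi g]\qquad\mbox{for all }g\in\cM .
\end{equation}
If $f,\wh f$ satisfy (\ref{lift}), then so do $Uf,\wh U\wh f$. Thus $\cL'$
is invariant, and it clearly has the stated orthogonality property. Writing
(\ref{lift}) in components, we find
$$
\cL'=\{x'+x+(Kx'+Dy):\ x'\in\cX,\ x\in\wh\cK_+,\ y\in\wh\cK_-,\
x+y\in\wh\cL\}.
$$
Since $KK^*+D^2=I$, the row $[\,K\ \ D\,]$ is a contraction. So
$$
\|Kx'+Dy\|^2\le\|x'\|^2+\|y\|^2\le\|x'\|^2+\|x\|^2 .
$$
Therefore $\cL'$ is the graph of a contraction that is defined on
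$\cX\oplus\wh P_+\wh\cL$ and extends $K$. \qed

We turn to the theorem, and treat first the case $\cL_-=\{0\}$. By a
{\em stage} we mean a pair $(\cE,\cL)$, where $\cE$ is a separable Hilbert
space and $\cL\subseteq\cK\otimes\cE$ is a nonnegative subspace that is
invariant under $\cG\otimes I$ and contains $\cL_+\otimes\cE$. A stage
$(\cE',\cL')$ {\em extends} $(\cE,\cL)$ if $\cE\subseteq\cE'$ and
$\cL\subseteq\cL'$. An increasing sequence of stages has a limit stage,
obtained by completing the two unions. We write $P_+$ also for
$P_+\otimes I$.

\smallskip
{\em Step 1. If $(\cE,\cL)$ is a stage, $x\in\cK_+\otimes\cE$ and
${\rm dist}(x,P_+\cL)>0$, then this distance is strictly smaller in some
extension.}

Let $\wh\cK$ be the reduction of $\cK\otimes\cE$ by $\cL$, and let $x_0\ne0$
be the component of $x$ in $\wh\cK_+$. Apply Proposition \ref{P:key} to the
reduced group $\wh\cG$ and the vector $x_0$. Put $f=\sum f_n\otimes e_n$,
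where $(e_n)$ is the standard basis of $\ell^2$. By (\ref{key}), the closure
$\wh\cL$ of $\{(C\otimes I)f:C\in{\rm span}\,\wh\cG\}$ is an invariant
nonnegative subspace of $\wh\cK\otimes\ell^2$. It is not orthogonal to
$x_0\otimes e_1$.

Now $\wh\cK\otimes\ell^2$ is the reduction of $\cK\otimes\cE\otimes\ell^2$
by $\cL\otimes\ell^2$. Let $\cL'$ be the lift of $\wh\cL$. If $\cE$ is
identified with $\cE\otimes e_1$, then $(\cE\otimes\ell^2,\cL')$ extends
$(\cE,\cL)$, and
$$
{\rm dist}(x\otimes e_1,P_+\cL')
={\rm dist}(x_0\otimes e_1,\wh P_+\wh\cL)<\|x_0\|={\rm dist}(x,P_+\cL).
$$

{\em Step 2. For every stage $(\cE,\cL)$ and every $x\in\cK_+\otimes\cE$
there is an extension $(\cE',\cL')$ with $x\in P_+\cL'$.}

Start from the given stage. Having chosen the $n$th stage, let $\delta_n$ be
the infimum of ${\rm dist}(x,P_+\cL')$ over its extensions, and take as the
next stage an extension in which the distance is at most $\delta_n+1/n$. Let
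$\delta$ be the distance in the limit stage. If $\delta>0$, Step 1 gives a
further extension with distance $\delta'<\delta$. It extends every stage of
the sequence, so $\delta\le\delta_n+1/n\le\delta'+1/n$ for all $n$. This is
a contradiction. Hence $\delta=0$, and the limit stage is as required.

\smallskip
{\em Step 3.} Apply Step 2 successively to a dense sequence in
$\cK_+\otimes\cE$ and pass to the limit. This gives an extension with
$P_+\cL'\supseteq\cK_+\otimes\cE$. Repeat this operation countably many
times, starting from $(\ell^2,\cL_+\otimes\ell^2)$, and pass to the limit
again. We obtain a stage $(\cE,\cL)$ with $P_+\cL=\cK_+\otimes\cE$, so that
$\cL$ is maximal nonnegative. Since $\cE$ is unitarily isomorphic to
$\ell^2$, the case $\cL_-=\{0\}$ is proved. Replacing $J$ by $-J$ gives the
case $\cL_+=\{0\}$.

\smallskip
{\em Step 4.} For a general invariant dual pair, let $\wh\cK$ be the
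reduction of $\cK$ by $\cL_+$. The subspace $\overline{\pi\cL_-}$ is
invariant and nonpositive. By Step 3, $\overline{\pi\cL_-}\otimes\ell^2$ lies
in an invariant maximal nonpositive subspace $\cR$ of $\wh\cK\otimes\ell^2$.
Then $\cR^{[\perp]}$ is invariant and maximal nonnegative. By Lemma
\ref{L:red}, its lift $\cL'\subseteq\cK\otimes\ell^2$ is invariant and
maximal nonnegative, contains $\cL_+\otimes\ell^2$, and satisfies
$[\cL',\cL_-\otimes\ell^2]=0$. The pair $(\cL',\cL'^{[\perp]})$ is the
required extension. \qed

\section{Proof of Theorem \ref{T:comp}}

Since $\cA$ is symmetric, both corners of each $A\in\cA$ are compact. In
other words, $A$ commutes with $J$ modulo compact operators. This property
passes to the closed algebra generated by $\cA$, so again we may work with a
group. The proof of the next proposition combines Krein's fixed point method
\cite{K} with a partition of unity argument of the kind introduced by
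Lomonosov \cite{Lo} and used by Simoni\v c \cite{Sm} for essentially
selfadjoint operators.

\begin{Pn}\label{P:comp}
Let $\cG$ be a commutative group of $J$-unitary operators that commute with
$J$ modulo compact operators. If $\cK_+\ne\{0\}$, then $\cG$ has a nonzero
invariant nonnegative subspace.
\end{Pn}
{\bf Proof:} Suppose that there is none. Then every finite dimensional
invariant subspace $\cR$ is negative definite. Indeed, if $\cR\neq\{0\}$, it
contains a common eigenvector $e$ of $\cG$, and necessarily $[e,e]<0$. The
subspace $\cR\cap\{e\}^{[\perp]}$ is an invariant complement of $\C e$ in
$\cR$, and we may use induction on the dimension.

Let $\Sigma$ be the cone of finite sums of operators $C^\#C$ with
$C\in{\rm span}\,\cG$. Each $A\in\Sigma$ is $J$-selfadjoint and commutes
with $\cG$. Since $C^\#-C^*$ is compact, $A$ is the sum of a positive
semidefinite operator and a compact one.

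\smallskip
{\em Step 1. If $A\in\Sigma$ and $\cL$ is a nonnegative subspace invariant
under $A$, then $[Af,f]\ge0$ for all $f\in\cL$.}

The spectrum of $A$ outside $[0,\infty)$ consists of isolated eigenvalues
with finite dimensional Riesz subspaces. These subspaces are
$\cG$-invariant, hence negative definite. An eigenvector $e$ for a nonreal
eigenvalue would satisfy $[e,e]=0$. So $\sigma(A)\subset\R$. By Runge's
theorem, $\varphi(A)$ is then a norm limit of polynomials in $A$ for every
$\varphi$ analytic near $\sigma(A)$, and so it leaves $\cL$ invariant.

Let $\delta>0$ and $-\delta\notin\sigma(A)$. Let $E$ be the Riesz projection
for $\sigma(A)\cap(-\infty,-\delta)$. Its range is finite dimensional and
invariant, hence negative definite. As $E\cL\subseteq\cL$, we get
$E\cL=\{0\}$. Define $\varphi(t)=\sqrt{t+\delta}$ for
${\rm Re}\,t>-\delta$, and $\varphi(t)=0$ for ${\rm Re}\,t<-\delta$. Then
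$R=\varphi(A)$ is $J$-selfadjoint and $R^2=(A+\delta I)(I-E)$. So for
$f\in\cL$,
$$
[(A+\delta I)f,f]=[Rf,Rf]\ge0 .
$$
It remains to let $\delta\to0$.

\smallskip
{\em Step 2.} Fix $0\ne x\in\cK_+$ and put
$$
\Phi(A,K)=[A(x+Kx),x+Kx],\qquad A\in\Sigma,\ K\in\fB .
$$
For each $K$ the invariant subspace generated by $x+Kx$ fails to be
nonnegative. So $\Phi(A,K)<0$ for some $A\in\Sigma$.

For fixed $A$ the function $\Phi(A,\cdot)$ is upper semicontinuous on $\fB$.
Indeed, it differs from $-\langle AKx,Kx\rangle$ by a continuous affine
function of $K$. The quadratic form of a positive semidefinite operator is
weakly lower semicontinuous, and that of a compact operator is weakly
continuous on bounded sets.

Hence finitely many open sets $\{K:\Phi(A_j,K)<0\}$ cover $\fB$. Rescaling,
we may assume $\|A_j\|\le1/2$. Let $(\chi_j)$ be a continuous partition of
unity subordinate to this cover, and put $A(K)=\sum\chi_j(K)A_j\in\Sigma$.
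Then
\begin{equation}\label{neg}
\Phi(A(K),K)<0\qquad\mbox{for every }K\in\fB .
\end{equation}

{\em Step 3.} Let $U(K)=e^{iA(K)}$. This operator is $J$-unitary, has
compact corners, and depends on $K$ continuously in norm. If $U=[U_{ij}]$
with respect to $\cK_+\oplus\cK_-$, the relation $K'=U\cdot K$ reads
\begin{equation}\label{lft}
K'(U_{11}+U_{12}K)=U_{21}+U_{22}K .
\end{equation}
Suppose that $K_\alpha\to K$ and $U(K_\alpha)\cdot K_\alpha\to K'$ in $\fB$.
Since $U(K)_{12}$ is compact, $U(K_\alpha)_{12}K_\alpha\to U(K)_{12}K$
strongly. So (\ref{lft}) passes to the limit, and $K'=U(K)\cdot K$. Thus the
map $K\mapsto U(K)\cdot K$ of the compact convex set $\fB$ into itself has
closed graph, and is therefore continuous. By the Schauder--Tychonoff
theorem it has a fixed point $K$.

The subspace $\cL_K$ is invariant under $U(K)$. Since
$\|U(K)-I\|\le e^{1/2}-1<1$, the logarithmic series shows that it is
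invariant under $A(K)$. Step 1 now gives $\Phi(A(K),K)\ge0$, contrary to
(\ref{neg}). \qed

To prove Theorem \ref{T:comp}, let first $\cL_-=\{0\}$. By Zorn's lemma
there is an invariant nonnegative subspace $\cL\supseteq\cL_+$ that is
contained in no larger invariant nonnegative subspace. By Lemma \ref{L:red},
the lower corners of the group reduced by $\cL$ are compact. So are the upper
ones, since this group is symmetric. If $P_+\cL\ne\cK_+$, Proposition
\ref{P:comp} gives a nonzero invariant nonnegative subspace of the reduction,
and its lift strictly contains $\cL$. Hence $P_+\cL=\cK_+$, and $\cL$ is
maximal nonnegative. The case $\cL_+=\{0\}$ follows on replacing $J$ by
$-J$. The general case follows as in Step 4 of Section 3, with the factor
$\ell^2$ omitted. \qed

\section{Corollaries \ref{C:coll} and \ref{C:pencil}: proofs}

{\bf Proof of Corollary \ref{C:coll}:} Consider the Krein space
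$\ell^2(\cU)\oplus\cK\oplus\ell^2(\cY)$, whose negative component is
$\cK_-$. The operator $U$ that maps
$\bigl((u_0,u_1,\ldots),f,(y_0,y_1,\ldots)\bigr)$ to
$$
\bigl((u_1,u_2,\ldots),\ Tf+Fu_0,\ (Gf+Hu_0,y_0,y_1,\ldots)\bigr)
$$
is $J$-unitary. The nonnegative subspace $\cD=\ell^2(\cY)$ satisfies
$U\cD\subseteq\cD$. So the closure of the increasing union of the subspaces
$U^{-n}\cD$ is nonnegative and invariant under $U$ and $U^{-1}$. By Theorem
\ref{T:main}, $U\otimes I$ has an invariant maximal nonnegative subspace
$\cL\supseteq\cD\otimes\ell^2$.

The subspace $\cL_0=\cL\cap(\cK\otimes\ell^2)$ is the graph of a contraction
defined on all of $\cK_+\otimes\ell^2$, so it is maximal nonnegative in
$\cK\otimes\ell^2$. For $f\in\cL_0$, the vector $(T\otimes I)f$ differs from
$(U\otimes I)f\in\cL$ by an element of $\cD\otimes\ell^2\subseteq\cL$. Hence
$(T\otimes I)f\in\cL_0$. \qed

\noindent{\bf Proof of Corollary \ref{C:pencil}:} The substitution
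$Z\mapsto Z+tI$ replaces $B,C$ by $B+2tI$ and $t^2I+tB+C$. Taking $t>0$
large, we may assume $C\ge0$. As in \cite{KL2}, consider on $\cH\oplus\cH$
the operators
$$
A=\begin{bmatrix}0&C^{1/2}\\-C^{1/2}&-B\end{bmatrix},\qquad
J=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
$$
Then $A$ is $J$-selfadjoint. By Theorem \ref{T:main}, $A\otimes I$ leaves
invariant the graph of a contraction $K$ on $\cH\otimes\ell^2$. Writing $B,C$
for $B\otimes I$ and $C\otimes I$, we can express this as
$KC^{1/2}K+BK+C^{1/2}=0$. So $Z=KC^{1/2}$ satisfies $Z^2+BZ+C=0$ and
$Z^*Z\le C$. Finally,
$\lambda^2I+\lambda B+C=(\lambda I+B+Z)(\lambda I-Z)$. \qed

\section{Hindmarsh sets}

Hindmarsh's theorem \cite{Hi} states that a function on $\D$ whose Pick
matrices of order $3$ are all positive semidefinite is a Schur function.
Following \cite{BKR}, an open set $\Omega\subseteq\D$ has the {\em $k$-th
Hindmarsh property} if positivity of all Pick matrices of order $k$ forces a
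function on $\Omega$ to extend to a Schur function. The problem of describing
these sets was posed in \cite{BKR}. It has an elementary solution.

\begin{Pn}
Let $k\ge3$. A nonempty open set $\Omega\subseteq\D$ has the $k$-th
Hindmarsh property if and only if it is dense in $\D$.
\end{Pn}
{\bf Proof:} Let $\Omega$ be dense, and let all Pick matrices of $S$ of
order $k$ be positive semidefinite. Their principal minors of orders $1$ and
$2$ give $|S|\le1$ and
$$
|S(z)-S(w)|\le\left|\frac{z-w}{1-zw^*}\right|\,|1-S(z)S(w)^*|
\le2\left|\frac{z-w}{1-zw^*}\right| .
$$
So $S$ extends continuously to $\D$. The Pick matrices of order $3$ remain
positive semidefinite, and Hindmarsh's theorem applies.

Now let $\Omega$ miss a disk $|z-a|<\delta$ with $a\in\D$. Put
$\varepsilon=2^{1-k}\delta^k$ and $S(z)=\varepsilon/(z-a)$ on $\Omega$. This
function has no analytic extension to $\D$. Given distinct
$z_1,\ldots,z_k\in\Omega$, let $X$ be the restriction of the backward shift
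on $H^2$ to the span of the functions $s_j(z)=(1-zz_j^*)^{-1}$. Then
$Xs_j=z_j^*s_j$, so that $|\det(X-a^*I)|\ge\delta^k$, while
$\|X-a^*I\|\le2$. The least singular value of $X-a^*I$ is therefore at least
$\varepsilon$. Thus $\varepsilon(X-a^*I)^{-1}$, which maps $s_j$ to
$S(z_j)^*s_j$, is a contraction. This says that
$P_k(S;z_1,\ldots,z_k)\ge0$. \qed

\section{An open problem}

Multiplicity enters the proof of Theorem \ref{T:main} at one point: the
separating operator $\rho$ in Proposition \ref{P:key} need not have rank one.
By Lemma \ref{L:red} and the argument at the end of Section 4, Problem
\ref{Pb:Ph} is equivalent to the following.

\begin{Pb}
Let $\cG$ be a commutative group of $J$-unitary operators on a Krein space
with $\cK_+\neq\{0\}$. Is there a single vector $f\ne0$ such that
$[Cf,Cf]\ge0$ for all $C\in{\rm span}\,\cG$?
\end{Pb}

An affirmative answer would give every $J$-selfadjoint operator on an
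indefinite space a nontrivial invariant subspace. It would also have to use
the complex scalars. Theorem \ref{T:main} holds for real Krein spaces as
well, since complexification only doubles the multiplicity. But the operator
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ on $\R^2$ is
$J$-selfadjoint for $J={\rm diag}(1,-1)$ and has no invariant line. So over
the real field the multiplicity in Theorem \ref{T:main} cannot be removed.

\begin{thebibliography}{99}

\bibitem{ADRS} D. Alpay, A. Dijksma, J. Rovnyak and H. de Snoo, {\em Schur
Functions, Operator Colligations, and Reproducing Kernel Pontryagin Spaces},
Oper. Theory Adv. Appl. 96, Birkh\"auser, 1997.

\bibitem{AI} T. Ya. Azizov and I. S. Iokhvidov, {\em Linear Operators in
Spaces with an Indefinite Metric}, Wiley, 1989.

\bibitem{BKR} V. Bolotnikov, A. Kheifets and L. Rodman, {\em Functions with
Pick matrices having bounded number of negative eigenvalues}, arXiv preprint,
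2002.

\bibitem{DR} M. A. Dritschel and J. Rovnyak, {\em Extension theorems for
contraction operators on Krein spaces}, Oper. Theory Adv. Appl. 47 (1990),
221--305.

\bibitem{He} J. W. Helton, {\em Unitary operators on a space with an
indefinite inner product}, J. Funct. Anal. 6 (1970), 412--440.

\bibitem{Hi} A. C. Hindmarsh, {\em Pick's conditions and analyticity},
Pacific J. Math. 27 (1968), 527--531.

\bibitem{KST} E. Kissin, V. S. Shulman and Yu. V. Turovskii, {\em
Pontryagin--Krein theorem: Lomonosov's proof and related results}, in: The
Mathematical Legacy of Victor Lomonosov, De Gruyter, 2020.

\bibitem{K} M. G. Krein, {\em A new application of the fixed-point principle
in the theory of operators in a space with indefinite metric}, Dokl. Akad.
Nauk SSSR 154 (1964), 1023--1026.

\bibitem{KL} M. G. Krein and H. Langer, {\em \"Uber die verallgemeinerten
Resolventen und die charakteristische Funktion eines isometrischen Operators
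im Raume $\Pi_\kappa$}, Colloq. Math. Soc. J\'anos Bolyai 5 (1972), 353--399.

\bibitem{KL2} M. G. Krein and H. Langer, {\em On some mathematical principles
in the linear theory of damped oscillations of continua I, II}, Integral
Equations Operator Theory 1 (1978), 364--399, 539--566.

\bibitem{L62} H. Langer, {\em Zur Spektraltheorie $J$-selbstadjungierter
Operatoren}, Math. Ann. 146 (1962), 60--85.

\bibitem{L71} H. Langer, {\em Invariante Teilr\"aume definisierbarer
$J$-selbstadjungierter Operatoren}, Ann. Acad. Sci. Fenn. Ser. A I, no. 475
(1971).

\bibitem{Lo} V. I. Lomonosov, {\em Invariant subspaces for the family of
operators which commute with a completely continuous operator}, Funct. Anal.
Appl. 7 (1973), 213--214.

\bibitem{N} M. A. Naimark, {\em On commuting unitary operators in spaces with
indefinite metric}, Acta Sci. Math. (Szeged) 24 (1963), 177--189.

\bibitem{Ph} R. S. Phillips, {\em The extension of dual subspaces invariant
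under an algebra}, in: Proc. Internat. Sympos. Linear Spaces (Jerusalem,
1960), Pergamon, 1961, 366--398.

\bibitem{Po} L. S. Pontryagin, {\em Hermitian operators in spaces with
indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. 8 (1944), 243--280.

\bibitem{R} L. Rodman, {\em An Introduction to Operator Polynomials}, Oper.
Theory Adv. Appl. 38, Birkh\"auser, 1989.

\bibitem{Sh} A. A. Shkalikov, {\em On invariant subspaces of dissipative
operators in a space with indefinite metric}, Proc. Steklov Inst. Math. 248
(2005), 287--296.

\bibitem{Si} B. Simon, {\em A canonical decomposition for quadratic forms
with applications to monotone convergence theorems}, J. Funct. Anal. 28
(1978), 377--385.

\bibitem{Sm} A. Simoni\v c, {\em An extension of Lomonosov's techniques to
non-compact operators}, Trans. Amer. Math. Soc. 348 (1996), 975--995.

\end{thebibliography}

\end{document}
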